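# Maintaining Nash Equilibria of Changing Monotone Games in Near-Optimal Update Time

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper shows how to keep a network game near equilibrium while interactions between its players are inserted and deleted. We consider smooth monotone games, including zero-sum polymatrix games on arbitrary graphs, and require every player to be within $\varepsilon$ of a best response after every update. Existing methods for these games revise all strategies in each iteration, so their cost per update grows linearly with the network. We propose Locally Anchored Extragradient, which ties each player to an earlier strategy and lets her revise with probability proportional to how far she, or her neighborhood, has moved. It achieves $\tilde O(\varepsilon^{-2})$ expected amortized update time, with no bound on the degrees and against an adaptive adversary. This is optimal up to logarithmic factors: every algorithm must change $\Omega(\varepsilon^{-2})$ strategies per update, even in zero-sum games of degree three. We also show that the result survives a violation of monotonicity of size $\varepsilon/2$, whereas a violation of size $16\varepsilon$ can force linearly many changes per update.

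## 1 Introduction

This paper studies equilibrium computation in monotone games whose interaction network changes over time. The class contains zero-sum polymatrix games (Cai & Daskalakis, 2011; Cai et al., 2016) and many models of peer effects and competition on networks (Parise & Ozdaglar, 2019). Such networks are large, and a typical change concerns a single link. It is natural to ask whether equilibrium can be restored at a cost that reflects the size of the change rather than the size of the game.

For a fixed game, fast first-order methods are available. Anchored and regularized methods converge in the last iterate at rate $\tilde O(1/T)$ (Cai & Zheng, 2023; Abe et al., 2025).[^1] In zero-sum polymatrix games of bounded degree, $\tilde O(1/\varepsilon)$ iterations make every player $\varepsilon$-optimal (Ao et al., 2023). Each iteration, however, visits the whole network. Rerunning such a method on a game with $M$ interactions costs $\tilde O(M/\varepsilon)$ per update. Methods designed for time-varying games also revise every strategy in every round (Duvocelle et al., 2023; Anagnostides et al., 2023).

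When the game has a potential, there is a simple local remedy. An update changes the potential by $O(1)$, and a best response by a dissatisfied player raises it by at least $\varepsilon$ times her degree. This folklore argument gives $O(1/\varepsilon)$ amortized update time. It does not apply to monotone games, where best responses can cycle. Decay of influence with distance does not suffice either. After regularization of strength $\varepsilon$, influence can still extend over $1/\varepsilon$ links, and a ball of that radius can contain $\exp(\Omega(1/\varepsilon))$ players.

To our knowledge, no update time polynomial in $1/\varepsilon$ and sublinear in the size of the game was known, even for zero-sum polymatrix games of degree three. We determine the optimal amortized update time up to logarithmic factors.

We make three contributions. First, we propose *Locally Anchored Extragradient* (LAEG). It repairs an approximate equilibrium after $k$ updates in expected time $\tilde O(k/\varepsilon^2)$, regardless of the size of the game, at the price of an additional error $\varepsilon$. Second, we schedule the anchors so that these errors do not accumulate. This yields a fully dynamic algorithm that is always correct and has $\tilde O(\varepsilon^{-2})$ expected amortized update time. Third, we prove that $\Omega(\varepsilon^{-2})$ strategies must change per update, and we locate, up to a constant factor, the violation of monotonicity at which this number becomes linear in the number of players.

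[^1]: $\tilde O$ hides factors polylogarithmic in the parameters of the problem.

## 2 Preliminaries

**Monotone network games.** Each player $i\in[N]$ chooses a strategy $\pi_i$ from a compact convex subset $\mathcal X_i$ of a Euclidean space, and $\mathcal X=\prod_i\mathcal X_i$. A game is a finite multiset $E$ of *interactions*. An interaction $f$ has a nonempty set of members, also written $f$, of size at most a constant $R$. It pays each member $i$ an amount that depends only on the strategies of the members and has gradient $V_{f,i}$ in $\pi_i$. We assume that each $\mathcal X_i$ has diameter at most $1$ and that

$$
\|V_{f,i}(\pi)\|\le 1,\qquad \|V_{f,i}(\pi)-V_{f,i}(\pi')\|\le \frac1{|f|}\sum_{j\in f}\|\pi_j-\pi_j'\|. \tag{1}
$$

Any constant bounds on the diameters, gradients and Lipschitz constants can be brought to this form by rescaling.

The *degree* $d_i$ is the number of interactions containing $i$, and it is not assumed to be bounded. The payoff $v_i$ is the average of her payoffs in these interactions, so its gradient is $V_i=\frac1{d_i}\sum_{f\ni i}V_{f,i}$. Players of degree zero have payoff zero and are left out of all sums and conditions. Write $\langle x,y\rangle_d=\sum_i d_i\langle x_i,y_i\rangle$, with norm $\|\cdot\|_d$. The game is *monotone* if

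$$
\langle V(\pi)-V(\pi'),\pi-\pi'\rangle_d\le 0\qquad\text{for all }\pi,\pi'\in\mathcal X. \tag{2}
$$

This is the usual monotonicity condition for the summed payoffs $d_iv_i$. Individual interactions need not be monotone.

For $a\in\mathbb R^N$, define the neighborhood average

$$
(Pa)_i=\frac1{d_i}\sum_{f\ni i}\frac1{|f|}\sum_{j\in f}a_j .
$$

The map $P$ preserves constants and the sum $\sum_i d_ia_i$. By (1),

$$
\|V_i(\pi)-V_i(\pi')\|\le (P\Delta)_i,\qquad \Delta_j=\|\pi_j-\pi_j'\|. \tag{3}
$$

**Example 2.1 (Zero-sum polymatrix games).** Each edge of a graph carries a two-player zero-sum matrix game, and each player uses one mixed strategy on all her edges. Then (2) holds with equality, and it continues to hold under arbitrary insertions and deletions of edges.

**Example 2.2 (Asymmetric peer effects).** Strategies are effort levels in an interval. The edge $\{i,j\}$ pays player $i$ the amount $b_{ij}\pi_i+w_{ij}\pi_i\pi_j-\pi_i^2/2$, and likewise for $j$. The game is monotone if $|w_{ij}+w_{ji}|\le2$ on every edge. The summed payoffs have no exact potential when $w_{ij}\ne w_{ji}$.

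**Approximate equilibria.** A profile is an *$\varepsilon$-Nash equilibrium* if no player can gain more than $\varepsilon$ by deviating. We use the per-player form of the tangent residual (Cai et al., 2022),

$$
r_i(\pi)=\operatorname{dist}\big(V_i(\pi),N_{\mathcal X_i}(\pi_i)\big),
$$

where $N_{\mathcal X_i}$ is the normal cone. We call $\pi$ an *$\varepsilon$-equilibrium* if $r_i(\pi)\le\varepsilon$ for every $i$. For all $z\in\mathcal X_i$,

$$
\langle V_i(\pi),z-\pi_i\rangle\le r_i(\pi)\,\|z-\pi_i\|. \tag{4}
$$

Condition (2) makes $v_i$ concave in $\pi_i$, so every $\varepsilon$-equilibrium is an $\varepsilon$-Nash equilibrium. Our algorithm maintains the stronger notion, and our main lower bound holds for the weaker one.

**Problem setting.** We are given monotone games $E^0,E^1,\dots,E^T$ one at a time. Each has at most $M$ interactions, where $M\ge2$ is known. Each arises from its predecessor by one *update*, which inserts or deletes an interaction. After update $t$, the algorithm must hold an $\varepsilon$-equilibrium $\pi^t$ of $E^t$ explicitly in an array. The *recourse* of the update is the number of players with $\pi_i^t\neq\pi_i^{t-1}$, and it is a lower bound on the time spent. The adversary may see the entire state of the algorithm, but not its future random choices.

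We charge unit time for real arithmetic with elementary functions, for one evaluation of $V_{f,i}$, and for one single-player proximal step as defined in Section 3.[^2]

[^2]: On an interval, the proximal step is soft thresholding followed by clipping. On a simplex with $m$ actions, its solution is $\sigma_i$ or a point $z(s)=\Pi_{\mathcal X_i}(\sigma_i+s(w-\sigma_i))$ with $(1-s)\|z(s)-\sigma_i\|=\eta\lambda s$. The path $z(s)$ is piecewise affine with $O(m)$ pieces, so the step reduces to $O(m)$ quartic equations.

**Anchored perturbations.** A common way to stabilize learning in monotone games is to penalize the distance from an *anchor* profile and to reset the anchor from time to time (Perolat et al., 2021; Abe et al., 2024, 2025). Between resets, one measures progress by the distance to the exact equilibrium of the perturbed game. We use this scheme and this measure of progress. The usual quadratic penalty, however, lets an arbitrarily small disturbance move a player. We therefore change the penalty, the order of revisions and the resetting rule.

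## 3 Locally anchored extragradient

This section describes LAEG, whose pseudo-code is Algorithm 1. Its input consists of an anchor $\sigma\in\mathcal X$, a tolerance $\theta\ge0$, and *excesses* $e_i\in[0,1]$ such that

$$
r_i(\sigma)\le\theta+e_i\quad\text{for all }i,\qquad K:=\sum_i d_ie_i . \tag{5}
$$

One should think of $\sigma$ as a $\theta$-equilibrium of an earlier game, and of $K$ as the number of updates since then.

Fix an integer $Q\ge1$, and set $\delta=2^{-Q}$, $\eta=1/10$ and $\lambda=\theta+10\delta$. Player $i$ uses the perturbed payoff

$$
v_i(x)-\lambda\|x_i-\sigma_i\|-h(x_i-\sigma_i),\qquad h(z)=\delta\int_0^{\|z\|}\ln(1+s/\delta)\,ds .
$$

The first penalty acts as static friction. It keeps a player exactly at her anchor until her gradient has changed by a definite amount. The second is a radial variant of the hyperbolic entropy of Ghai et al. (2020). Its gradient is at most $\delta\ln(1+1/\delta)$, so it barely distorts the game. Yet its curvature at distance $a\geq\delta$ is at least of order $\delta/a$, so players near their anchors are strongly stabilized.

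Define

$$
W_i(x)=V_i(x)-\nabla h(x_i-\sigma_i),\qquad \operatorname{prox}_i(w)=\arg\min_{z\in\mathcal X_i}\Big\{\eta\lambda\|z-\sigma_i\|+\tfrac12\|z-w\|^2\Big\}.
$$

The extragradient step (Korpelevich, 1976) from a profile $x$ is

$$
y_i=\operatorname{prox}_i\big(x_i+\eta W_i(x)\big),\qquad x_i^+=\operatorname{prox}_i\big(x_i+\eta W_i(y)\big). \tag{6}
$$

The profiles $y$ and $x^+$ are functions of $x$. We compute their coordinates only when needed.

Each player also has a *radius* $a_i\in\{\delta,2\delta,4\delta,\dots,1\}$, which serves as her probability of revising. She is *asleep* if $a_i=\delta$ and *awake* otherwise. The procedure Grow doubles radii, one at a time, as long as some player violates one of the conditions

$$
\|x_i-\sigma_i\|\le a_i,\qquad e_i+(Pa)_i\le4a_i. \tag{7}
$$

> **Algorithm 1: LAEG$(\sigma,\theta,e)$**
>
> 1. Set $S=\big\lceil \frac{900Q}{\delta}\ln\frac{5400\,Q(K+1)}{\delta^3}\big\rceil$.
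> 2. Set $x\leftarrow\sigma$ and $a_i\leftarrow\delta$ for all $i$, and run Grow.
> 3. Repeat for $S$ rounds:
>    - Draw $\xi$ uniformly from $\{\delta,2\delta,3\delta,\dots,1\}$.
>    - Simultaneously set $x_i\leftarrow x_i^+$ for all $i$ with $a_i\ge\xi$.
>    - Run Grow.
> 4. If $\|x_i-y_i\|\le\eta\delta$ for all $i$, return $y$. Otherwise go to line 2.

We will show that sleeping players satisfy $x_i=y_i=x_i^+=\sigma_i$, so their steps need not be executed.

Each call raises the tolerance, because it relies on the slack between $\theta$ and $\lambda$. We therefore cannot always anchor at the latest profile. Instead, we select anchors by a binary counter, as in the logarithmic method of Bentley & Saxe (1980).

Let $J=\lceil\log_2M\rceil$. Let $b(t)$ be the largest power of two that divides $t$ and is at most $2^J$. We call $t\geq0$ a *checkpoint* if $b(t)=2^J$. Otherwise its *parent* is $p(t)=t-b(t)$. Let $\nu(t)\le J+1$ be one plus the number of ones in the binary expansion of $t\bmod 2^J$.

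> **Algorithm 2: Dynamic LAEG**
>
> Fix a profile $\pi^{\rm init}$. Let $Q$ be the least positive integer with $(Q+12)2^{-Q}\le\varepsilon/(J+1)$. For $t=0,1,\dots,T$, work in the game $E^t$:
>
> 1. If $t$ is a checkpoint, set $\sigma=\pi^{\rm init}$ and $e_i=1$ for all players.
> 2. Otherwise set $\sigma=\pi^{p(t)}$ and $e_i=\min\{1,2c_i/d_i\}$, where $c_i$ counts the updates in $(p(t),t]$ that involve player $i$.
> 3. Set $\pi^t=\text{LAEG}\big(\sigma,\ (\nu(t)-1)\varepsilon/(J+1),\ e\big)$.

## 4 Update time

This section bounds the cost of one repair and then the amortized cost of an update.

### 4.1 A single repair

Assume that the incidence lists and the sums $d_iV_i(\sigma)$ are stored, and that the excesses are given by a list of $n_0$ players outside which they vanish.

**Theorem 4.1.** *Suppose that the game is monotone and that (5) holds. Then Algorithm 1 terminates almost surely and returns a $\big(\theta+(Q+12)\delta\big)$-equilibrium. Its expected running time is*

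$$
O\Big(n_0+(K+1)\,\frac{Q^2}{\delta^2}\,\ln^2\frac{K+2}{\delta}\Big).
$$

The bound does not depend on $N$, on $M$ or on the degrees. If $\sigma$ was a $\theta$-equilibrium $k$ updates ago, with $\theta\leq1$, one can take $K\le2Rk$ (Appendix B). A $(\theta+\varepsilon)$-equilibrium is then found in expected time $\tilde O(k/\varepsilon^2)$.

### 4.2 Arbitrary update sequences

**Theorem 4.2.** *Let $\varepsilon\in(0,1)$. For every adaptively chosen sequence of monotone games $E^0,\dots,E^T$, Algorithm 2 holds an $\varepsilon$-equilibrium of $E^t$ after every update $t$. Its expected total running time, and hence its expected total recourse, is*

$$
O\Big(N+\big(|E^0|+T+1\big)\,\varepsilon^{-2}\ln^9(M/\varepsilon)\Big).
$$

For polymatrix games we may take $M=N^2$, so an edge update costs $\varepsilon^{-2}\operatorname{polylog}(N/\varepsilon)$ in the amortized sense. Randomness affects only the running time and the choice of equilibrium, never correctness.

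### 4.3 Proof sketch of Theorems 4.1 and 4.2

The complete proofs are in Appendices A and B. Player $i$ revises with probability $a_i$. Hence, for every fixed profile $z$, the revisions of one round change the weighted distance $\sum_i d_i\|x_i-z_i\|^2/a_i$ in expectation by exactly

$$
\|x^+-z\|_d^2-\|x-z\|_d^2. \tag{8}
$$

This is the standard identity for randomly activated blocks (cf. Combettes & Pesquet, 2015). The main difficulty is that our probabilities change with the trajectory. We apply the identity to two different profiles $z$.

**(1) Comparison with the anchor bounds the work per round.** For $z=\sigma$, monotonicity and friction bound (8) by $K/5$. Whenever a player outgrows her radius, doubling it lowers the weighted distance by a constant times $d_ia_i$. This pays for the doubling. After $s$ rounds, the expected value of $\sum_id_i(a_i-\delta)$ is therefore at most $K(1+s)$, and this sum bounds the expected work of a round.

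**(2) Comparison with the perturbed equilibrium bounds the number of rounds.** Let $z$ be the equilibrium of the perturbed game. A player of radius $a$ revises at rate $a$ and is stabilized with curvature about $\delta/a$. The product is $\delta$ at every scale. Players whose radius is still too small need a correction to the weighted distance. The corrected potential never increases at a doubling and contracts by a factor $1-\delta/(900Q)$ per round in expectation.

**(3) Combining the bounds.** A repair takes $\tilde O(1/\delta)$ rounds, each of expected cost $\tilde O((K+1)/\delta)$. In Algorithm 2, every profile results from a chain of at most $J+1$ repairs, so $\delta=\varepsilon/\operatorname{polylog}(M/\varepsilon)$ suffices. Repair $t\geq1$ has $K=O(b(t))$, and $b(t)$ is at most $J+1$ on average.

## 5 Lower bounds

We now show that the exponent of $\varepsilon$ is optimal. The proofs for this section are in Appendix C.

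**Theorem 5.1.** *Let $\varepsilon\le1/1920$ and $N\ge4$. There is a sequence of zero-sum polymatrix games with $N$ players, two actions per player and maximum degree three, on which every sequence of $\varepsilon$-Nash equilibria has amortized recourse $\Omega(\min\{N,\varepsilon^{-2}\})$.*

This bound holds even for algorithms that know the updates in advance and have unlimited computing time. It also separates monotone games from potential games, where $O(1/\varepsilon)$ suffices.

Call a game *$\gamma$-hypomonotone* if (2) holds with $\gamma\|\pi-\pi'\|_d^2$ on the right-hand side.

**Theorem 5.2.** *Let $\varepsilon\le1/16$.*

*(a) An $\varepsilon$-equilibrium of $(\varepsilon/2)$-hypomonotone games can be maintained within the bound of Theorem 4.2.*

*(b) For every $N\geq2$, there is a sequence of $16\varepsilon$-hypomonotone games on a path of $N$ players on which every sequence of $\varepsilon$-equilibria has amortized recourse $\Omega(N)$.*

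## 6 Related literature

Work on time-varying games bounds tracking error, equilibrium gap or dynamic regret in terms of how much the game varies (Zhang et al., 2022; Duvocelle et al., 2023; Anagnostides et al., 2023). Al Taha et al. (2024) treat monotone network games with random links and participation. These results concern the quality of repeated play, and do not aim at computation sublinear in the network. Dynamic algorithms with small update cost are known for other problems, such as partially dynamic packing and covering programs (Bhattacharya et al., 2023) and instances of the Lovász Local Lemma (Haeupler et al., 2026).

Rebeschini & Tatikonda (2019) re-solve network flow problems near a perturbation, and Neuman & Tuschmann (2026) approximate equilibria of games on sparse graphs by truncation under a contraction condition. Both rely on decay with graph distance. We instead bound the total degree of the players who move, wherever they are.

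The closest algorithms in spirit are the local methods for PageRank (Andersen et al., 2006), where an $\ell_1$ penalty produces locality (Fountoulakis et al., 2019) and acceleration was obtained recently (Zhou, 2026). Our friction term plays the role of that penalty, but those analyses minimize an objective function. Li & Saranurak (2025) localize a multiplicative weights method for multi-commodity flow, at cost $\tilde O(\varepsilon^{-3})$ per unit of demand. Their bound on the active volume also grows linearly with the number of rounds, through an argument specific to flows. Raising a tolerance slightly in each of logarithmically many phases, so that later phases remain local, appears in the distributed algorithm of Balliu et al. (2025) for potential problems. Scaling steps by the distance traveled from the starting point appears in Ivgi et al. (2023). Here that distance sets each player's frequency of revision.

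## 7 Conclusion

We have shown that the amortized time needed to maintain an approximate equilibrium of a monotone network game explicitly is $\varepsilon^{-2}$, up to logarithmic factors. It remains open whether the same bound can be attained deterministically or in the worst case, and whether the logarithmic dependence on the size of the game can be removed.

## References

- K. Abe, K. Ariu, M. Sakamoto, A. Iwasaki. Adaptively perturbed mirror descent for learning in games. *ICML*, 2024.
- K. Abe, M. Sakamoto, K. Ariu, A. Iwasaki. Boosting perturbed gradient ascent for last-iterate convergence in games. *ICLR*, 2025.
- F. Al Taha, K. Rokade, F. Parise. Learning in time-varying monotone network games with dynamic populations. arXiv:2408.06253, 2024.
- I. Anagnostides, I. Panageas, G. Farina, T. Sandholm. On the convergence of no-regret learning dynamics in time-varying games. *NeurIPS*, 2023.
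- R. Andersen, F. Chung, K. Lang. Local graph partitioning using PageRank vectors. *FOCS*, 2006.
- R. Ao, S. Cen, Y. Chi. Asynchronous gradient play in zero-sum multi-agent games. *ICLR*, 2023.
- A. Balliu, T. Boudier, F. d'Amore, F. Kuhn, D. Olivetti, G. Schmid, J. Suomela. Distributed algorithms for potential problems. arXiv:2507.12038, 2025.
- J. L. Bentley, J. B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. *J. Algorithms*, 1980.
- S. Bhattacharya, P. Kiss, T. Saranurak. Dynamic algorithms for packing-covering LPs via multiplicative weight updates. *SODA*, 2023.
- Y. Cai, O. Candogan, C. Daskalakis, C. Papadimitriou. Zero-sum polymatrix games: A generalization of minmax. *Math. Oper. Res.*, 2016.
- Y. Cai, C. Daskalakis. On minmax theorems for multiplayer games. *SODA*, 2011.
- Y. Cai, A. Oikonomou, W. Zheng. Finite-time last-iterate convergence for learning in multi-player games. *NeurIPS*, 2022.
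- Y. Cai, W. Zheng. Doubly optimal no-regret learning in monotone games. *ICML*, 2023.
- P. L. Combettes, J.-C. Pesquet. Stochastic quasi-Fejér block-coordinate fixed point iterations with random sweeping. *SIAM J. Optim.*, 2015.
- B. Duvocelle, P. Mertikopoulos, M. Staudigl, D. Vermeulen. Multiagent online learning in time-varying games. *Math. Oper. Res.*, 2023.
- K. Fountoulakis, F. Roosta-Khorasani, J. Shun, X. Cheng, M. W. Mahoney. Variational perspective on local graph clustering. *Math. Program.*, 2019.
- U. Ghai, E. Hazan, Y. Singer. Exponentiated gradient meets gradient descent. *ALT*, 2020.
- B. Haeupler, S. Mitrović, S. Ramachandran, W.-H. Sheu, R. Tarjan. Dynamic construction of the Lovász Local Lemma. arXiv:2604.20836, 2026.
- M. Ivgi, O. Hinder, Y. Carmon. DoG is SGD's best friend: A parameter-free dynamic step size schedule. *ICML*, 2023.
- G. M. Korpelevich. The extragradient method for finding saddle points and other problems. *Ekonomika i Matematicheskie Metody*, 1976.
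- J. Li, T. Saranurak. Local Sherman's algorithm for multi-commodity flow. arXiv:2501.10632, 2025.
- E. Neuman, S. Tuschmann. Stochastic games on large sparse graphs. arXiv:2602.15557, 2026.
- F. Parise, A. Ozdaglar. A variational inequality framework for network games: Existence, uniqueness, convergence and sensitivity analysis. *Games Econ. Behav.*, 2019.
- J. Perolat et al. From Poincaré recurrence to convergence in imperfect information games: Finding equilibrium via regularization. *ICML*, 2021.
- P. Rebeschini, S. Tatikonda. Locality in network optimization. *IEEE Trans. Control Netw. Syst.*, 2019.
- M. Zhang, P. Zhao, H. Luo, Z.-H. Zhou. No-regret learning in time-varying zero-sum games. *ICML*, 2022.
- B. Zhou. Accelerated local algorithms for personalized and regularized PageRank. arXiv:2609.14918, 2026.

## A Proofs for Theorem 4.1

Throughout, $\mathbb B$ is the closed unit ball, $(s)_+=\max\{s,0\}$, and $\psi(x)=\lambda\sum_id_i\|x_i-\sigma_i\|$. A *trial* is one execution of lines 2–4 of Algorithm 1.

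### A.1 Proof of Theorem 4.1

**Correctness.** The optimality condition for $y_i$ in (6) gives

$$
\frac{x_i-y_i}{\eta}+V_i(x)-\nabla h(x_i-\sigma_i)\in\lambda\mathbb B+N_{\mathcal X_i}(y_i).
$$

If the test in line 4 succeeds, then (3) gives $\|V_i(y)-V_i(x)\|\le\eta\delta$. Since $\ln(1+1/\delta)\le(Q+1)\ln2$,

$$
r_i(y)\le\lambda+\delta+\delta\ln(1+1/\delta)+\eta\delta\le\theta+(Q+12)\delta .
$$

**Running time.** We use three lemmas, which are proved below. The first shows that sleeping players can be skipped.

**Lemma A.1.** *Grow terminates, and the radii never exceed $1$. After every call to Grow,*

$$
\|y_i-\sigma_i\|\le2a_i,\qquad\|x_i^+-\sigma_i\|\le2a_i\qquad\text{for all }i,
$$

*and every sleeping player has $x_i=y_i=x_i^+=\sigma_i$.*

Let $A_s$ be the value of $A=\sum_id_i(a_i-\delta)$ after $s$ rounds of a trial, including their calls to Grow.

**Lemma A.2.** *For $0\le s\le S$, we have $\mathbb E[A_s]\le K(1+s)$.*

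**Lemma A.3.** *Each trial passes the test in line 4 with probability at least $1/2$.*

For every player we store $x_i$, $a_i$, and the two sums $d_iV_i(x)$ and $d_i(P(a-\delta\mathbf 1))_i$. Changing $x_i$ or $a_i$ requires $O(d_i)$ time to correct the sums of the players who share an interaction with $i$. Any $y_j$ is available in $O(1)$ time from the stored sums, so $x_i^+$ can be computed in $O(d_i)$ time. Awake players are kept in $Q$ lists according to their radii. Grow uses a queue, which initially contains the $n_0$ listed players and later receives each player whose stored values change.

The costs of a trial are as follows.

- A doubling at player $i$ costs $O(d_i)$ and raises $A$ by at least $d_i\delta$. All doublings together cost $O(A_S/\delta)$.
- An awake player revises with probability $a_i\le2(a_i-\delta)$, at cost $O(d_i)$. The revisions of round $s+1$, including the resulting checks of (7), have conditional expected cost $O(Q+A_s)$.
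- The total degree of the awake players is at most $A_S/\delta$. Thus performing the final test, writing $y$ or restoring $\sigma$, and resetting the radii cost $O(A_S/\delta)$.

The last step also leaves all radii equal to $\delta$, so line 2 never needs to visit all players.

By Lemma A.2 and $Q\le1/\delta\le S$, a trial has expected cost $O(n_0+(K+1)S^2)$. Whether a trial is run depends only on the earlier trials. By Lemma A.3, the expected total cost is therefore at most twice that of one trial. Substituting the value of $S$ completes the proof. ∎

### A.2 Auxiliary inequalities

**Lemma A.4.** *The map $\nabla h$ is $1$-Lipschitz, $\nabla h(0)=0$, and*

$$
\langle\nabla h(z)-\nabla h(z'),z-z'\rangle\ge\frac{\delta\,\|z-z'\|^2}{\delta+\max\{\|z\|,\|z'\|\}}. \tag{9}
$$

*Moreover, $W$ is $2$-Lipschitz in $\|\cdot\|_d$, and for all $x,z\in\mathcal X$,*

$$
\|x^+-z\|_d^2\le\|x-z\|_d^2-\tfrac12\|x-y\|_d^2+2\eta\big(\langle W(y),y-z\rangle_d+\psi(z)-\psi(y)\big), \tag{10}
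$$

$$
\langle W(z),z-\sigma\rangle_d-\psi(z)\le K-10\delta\sum_id_i\|z_i-\sigma_i\|. \tag{11}
$$

*Proof.* At a point of norm $s>0$, the eigenvalues of the Hessian of $h$ are $\delta/(\delta+s)$ in the radial direction and $(\delta/s)\ln(1+s/\delta)$ in the others. Both lie in $[\delta/(\delta+s),1]$, and the Hessian at $0$ is the identity. Integrating along a segment proves the claims about $h$.

By Jensen's inequality, $\sum_id_i(P\Delta)_i^2\le\sum_id_i\Delta_i^2$. Hence (3) makes $V$ $1$-Lipschitz in $\|\cdot\|_d$, and $W$ is $2$-Lipschitz.

If $q_i=\operatorname{prox}_i(x_i+\eta w_i)$ for all $i$, then strong convexity of the proximal objective gives, for every $z\in\mathcal X$,

$$
2\eta\big(\psi(q)-\psi(z)-\langle w,q-z\rangle_d\big)\le\|x-z\|_d^2-\|q-z\|_d^2-\|q-x\|_d^2 .
$$

Apply this to $q=x^+$ with comparator $z$, and to $q=y$ with comparator $x^+$. Adding the two inequalities yields

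$$
\begin{aligned}
\|x^+-z\|_d^2\le{}&\|x-z\|_d^2-\|x-y\|_d^2-\|x^+-y\|_d^2\\
&+2\eta\big(\langle W(y),y-z\rangle_d+\psi(z)-\psi(y)\big)+2\eta\langle W(y)-W(x),x^+-y\rangle_d .
\end{aligned}
$$

The last term is at most $4\eta^2\|x-y\|_d^2+\|x^+-y\|_d^2$. Since $4\eta^2\le1/2$, we obtain (10).

Finally, (2), (9), (4) and (5) give

$$
\langle W(z),z-\sigma\rangle_d\le\langle V(\sigma),z-\sigma\rangle_d\le\sum_id_i(\theta+e_i)\|z_i-\sigma_i\| .
$$

Subtracting $\psi(z)$ and using $\|z_i-\sigma_i\|\le1$ in the terms with $e_i$ proves (11). ∎

### A.3 Proof of Lemma A.1

Suppose that all radii are at most $1$. A violation of (7) at player $i$ implies $a_i<1$ or $4a_i<2$. Radii are powers of two, so the doubled radius is still at most $1$. In particular, Grow terminates.

Let $C_i=\lambda\mathbb B+N_{\mathcal X_i}(\sigma_i)$. For $c\in C_i$ we have $\operatorname{prox}_i(\sigma_i+\eta c)=\sigma_i$. By (5), every vector $w$ satisfies

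$$
\operatorname{dist}(w,C_i)\le\big(e_i+\|w-V_i(\sigma)\|-10\delta\big)_+ .
$$

Since $\operatorname{prox}_i$ is nonexpansive,

$$
\|\operatorname{prox}_i(x_i+\eta w)-\sigma_i\|\le\|x_i-\sigma_i\|+\eta\big(e_i+\|w-V_i(\sigma)\|-10\delta\big)_+ . \tag{12}
$$

Now assume (7). Let $\kappa\ge1$, and let $z\in\mathcal X$ satisfy $\|z_j-\sigma_j\|\le\kappa a_j$ for all $j$. By (3) and Lemma A.4,

$$
e_i+\|W_i(z)-V_i(\sigma)\|\le e_i+\kappa(Pa)_i+\kappa a_i\le5\kappa a_i .
$$

Taking $z=x$ and $\kappa=1$ in (12) gives $\|y_i-\sigma_i\|\le a_i+a_i/2\le2a_i$. Taking $z=y$ and $\kappa=2$ then gives $\|x_i^+-\sigma_i\|\le2a_i$.

If $a_i=\delta$, the positive part in (12) vanishes in both cases, so $x_i=\sigma_i$ implies $y_i=x_i^+=\sigma_i$. A trial starts at $\sigma$ and radii never decrease during it. The last claim follows by induction on the rounds. ∎

### A.4 Proof of Lemma A.2

Say that a doubling of $a_i$ is of the *first kind* if $\|x_i-\sigma_i\|>a_i$ just before it, and of the *second kind* otherwise. Let $B_i$ be the total increase of $a_i$ due to doublings of the first kind, and let $B=\sum_id_iB_i$.

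Just after a doubling of the second kind, $a_i$ is less than half the value that $e_i+(Pa)_i$ had just before it. That value never decreases. Considering the last such doubling, if there is one, we get at all times

$$
a_i-\delta\le B_i+\tfrac12\big(e_i+(P(a-\delta\mathbf 1))_i\big).
$$

Multiplying by $d_i$ and summing gives $A\le B+K/2+A/2$. Thus

$$
A\le K+2B. \tag{13}
$$

Next, let $\Psi=\sum_id_i\|x_i-\sigma_i\|^2/a_i$. A doubling of the first kind raises $B$ by $d_ia_i$ and lowers $\Psi$ by more than $d_ia_i/2$. A doubling of the second kind increases neither quantity. Hence Grow never increases $B+2\Psi$.

Condition on the past of a round. Since $a_i$ is a multiple of $\delta$, we have $\Pr[\xi\le a_i]=a_i$. By linearity of expectation, (10) with $z=\sigma$, and (11) with $z=y$, the revisions change $\Psi$ in expectation by

$$
\|x^+-\sigma\|_d^2-\|x-\sigma\|_d^2\le2\eta K=K/5 .
$$

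Initially $B=\Psi=0$, so $\mathbb E[B]\le2Ks/5$ after $s$ rounds. The lemma follows from (13). ∎

### A.5 Proof of Lemma A.3

By Brouwer's theorem, the continuous map $x\mapsto y$ in (6) has a fixed point $u\in\mathcal X$. It does not depend on the random choices of the trial, and it satisfies

$$
\langle W(u),z-u\rangle_d\le\psi(z)-\psi(u)\qquad\text{for all }z\in\mathcal X. \tag{14}
$$

Write $\rho_i=\|u_i-\sigma_i\|\le1$. Combining (14) at $z=\sigma$ with (11) at $z=u$ gives

$$
\sum_id_i\rho_i\le\frac{K}{10\delta}. \tag{15}
$$

**The potential.** Define $\Phi=\sum_id_i\Phi_i(x_i,a_i)$, where

$$
\Phi_i(z,a)=\sum_{b\in\{a,2a,4a,\dots\}}\frac{\|z-u_i\|^2-(\rho_i-2b)_+^2}{2b}.
$$

Thus $\Phi_i(z,a)$ equals $\|z-u_i\|^2/a$ minus a quantity that does not depend on $z$.

If $\|z-\sigma_i\|\le2a$, then $\|z-u_i\|\ge\rho_i-2a$, so every term of the series is nonnegative. Doubling $a$ removes the first term. By Lemma A.1, $\|x_i-\sigma_i\|\le2a_i$ holds at all times. Therefore Grow never increases $\Phi$.

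We claim that, for every possible radius $a$ and every $z$ with $\|z-\sigma_i\|\le a$,

$$
\|z-u_i\|^2\le\Phi_i(z,a)\le30Q\,\frac{\|z-u_i\|^2}{a+\rho_i}. \tag{16}
$$

For the lower bound, keep only the terms with $b\ge1$. Their sum is $\|z-u_i\|^2$.

For the upper bound, first suppose $\rho_i\le2a$. Then $\Phi_i(z,a)=\|z-u_i\|^2/a\le3\|z-u_i\|^2/(a+\rho_i)$.

Now suppose $\rho_i>2a$, so that $\rho_i/2\le\|z-u_i\|\le3\rho_i/2$. At most $Q-1$ terms have $2b<\rho_i$, and each of them is at most

$$
\frac{(\rho_i+b)^2-(\rho_i-2b)^2}{2b}\le3\rho_i .
$$

The remaining terms sum to at most $2\|z-u_i\|^2/\rho_i\le9\rho_i/2$. Hence $\Phi_i(z,a)\le5Q\rho_i$. Since $\|z-u_i\|^2/(a+\rho_i)\ge\rho_i/6$, this proves (16).

**Contraction.** Consider the state at the start of a round. By (14), (2) and (9),

$$
\langle W(y),y-u\rangle_d+\psi(u)-\psi(y)\le\langle W(y)-W(u),y-u\rangle_d\le-\sum_id_i\frac{\delta\,\|y_i-u_i\|^2}{3(a_i+\rho_i)} .
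$$

In the last step we used $\delta\le a_i$ and $\|y_i-\sigma_i\|\le2a_i$. Put $\omega_i=\delta/(15(a_i+\rho_i))\le1/15$. Then (10) with $z=u$ gives

$$
\begin{aligned}
\|x^+-u\|_d^2-\|x-u\|_d^2&\le-\sum_id_i\Big(\tfrac12\|x_i-y_i\|^2+\omega_i\|y_i-u_i\|^2\Big)\\
&\le-\sum_id_i\frac{\omega_i}{2}\|x_i-u_i\|^2\\
&\le-\frac{\delta}{900Q}\,\Phi ,
\end{aligned}
$$

where the last inequality is (16). The left-hand side is the conditional expected change of $\Phi$ due to the revisions of the round. By (16) and (15), $\Phi\le3QK/\delta$ before the first round. After $S$ rounds, therefore,

$$
\mathbb E[\Phi]\le\frac{3QK}{\delta}\exp\Big(-\frac{\delta S}{900Q}\Big)\le\frac{\delta^2}{1800}.
$$

By Markov's inequality, $\Phi\le\delta^2/900$ with probability at least $1/2$.

The map $x\mapsto y$ fixes $u$ and is $(1+2\eta)$-Lipschitz in $\|\cdot\|_d$. On the event above, (16) and $d_i\ge1$ thus give

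$$
\max_i\|x_i-y_i\|\le\|x-y\|_d\le3\|x-u\|_d\le3\sqrt\Phi\le\eta\delta .
$$

Hence the test succeeds. ∎

## B Proof of Theorem 4.2

**Correctness.** We show by induction that $\pi^t$ is a $\nu(t)\varepsilon/(J+1)$-equilibrium of $E^t$. By Theorem 4.1 and the choice of $Q$, it suffices to verify (5) for each call.

At a checkpoint, (5) holds because $r_i\le\|V_i\|\le1$. Here $K\le R|E^t|$.

At any other time, $\nu(p(t))=\nu(t)-1$. Thus $\sigma=\pi^{p(t)}$ is a $\theta$-equilibrium of $E^{p(t)}$, with $\theta\le1$. Let primes refer to that game. We have $d_i'\le d_i+c_i$, and (1) gives $\|d_iV_i(\sigma)-d_i'V_i'(\sigma)\|\le c_i$. Since $N_{\mathcal X_i}(\sigma_i)$ is a cone,

$$
d_i\,r_i(\sigma)\le d_i'\theta+c_i\le d_i\theta+2c_i .
$$

Together with $r_i\le1$, this proves (5). Here $K\le2\sum_ic_i\le2R\,b(t)$.

Because $|E^t|\le M\le2^J$, both $K$ and $n_0$ are $O(b(t))$ for all $t\ge1$. For $t=0$ they are $O(|E^0|)$. The excesses can be listed within the same bounds by scanning the current interactions at a checkpoint, and the last $b(t)$ updates otherwise.

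**Restoring anchors.** We keep one working profile and its gradient sums. Inserting or deleting an interaction changes these sums in $O(1)$ time.

After each call to LAEG, we push onto a stack a log of the anchor strategies of the players who were awake. At time $t\geq1$, we pop and undo the logs of the times $t-2^q$ with $2^q<b(t)$, latest first. At a checkpoint we also pop and undo the log of time $t-2^J$. By induction, after time $t$ the stack holds the logs of $t,p(t),p(p(t)),\dots$, down to the latest checkpoint. Hence undoing these logs restores exactly the required anchor.

Undoing the entry of player $i$ costs $O(1+d_i)$, with her current degree. A log made at time $s$ has distinct players, and their total degree grows by at most $R(t-s)$ before it is popped at time $t$. Their total degree at time $s$ is bounded by a constant times the time spent on that call to LAEG. Each log is popped at most once, and the values $t-s$ for the logs popped at time $t$ sum to less than $2b(t)$. Restoring anchors therefore adds a constant factor to the cost of the repairs, plus $O(b(t))$ at time $t$.

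**Total time.** Theorem 4.1 applies conditionally on the entire history before each call, so it is valid against an adaptive adversary. Moreover,

$$
\sum_{t=1}^Tb(t)\le\sum_{q=0}^J2^q\lfloor T/2^q\rfloor\le(J+1)T .
$$

After $O(N)$ time for initialization, the expected total time is thus

$$
O\Big(\big(|E^0|+1+JT\big)\,\frac{Q^2}{\delta^2}\,\ln^2\frac M\delta\Big).
$$

The minimality of $Q$ gives $1/\delta\le2(Q+11)(J+1)/\varepsilon$ and $Q=O(\ln((J+1)/\varepsilon))$. The coefficient of $T$ is therefore

$$
O\big(\varepsilon^{-2}J^3Q^4\ln^2(M/\varepsilon)\big)=O\big(\varepsilon^{-2}\ln^9(M/\varepsilon)\big),
$$

and the coefficient of $|E^0|+1$ is no larger. ∎

## C Proofs for Section 5

### C.1 Proof of Theorem 5.1

Put $\beta=240\varepsilon\le1/8$. Let $H\ge0$ be the largest integer with $2^{H/2}\le1/(8\beta)$ and $2^{H+2}\le N$. Then $2^H=\Omega(\min\{N,\varepsilon^{-2}\})$.

Take a complete binary tree of height $H$. Each node $v$ has two players, with strategies $x_v,y_v\in[-1,1]$. We identify a mixed strategy on two actions with a point of $[-1/2,1/2]$, and $x_v,y_v$ denote twice these points. Write $\bar v$ for the parent of $v$. At the root, let $x_{\bar v}$ stand for a constant $\zeta\in\{-1,1\}$. Define

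$$
\mathcal L=\sum_vy_v\big(x_v-x_{\bar v}/\sqrt2\big).
$$

Each monomial of $\mathcal L$ is an edge. It pays one eighth of the monomial to its $y$-player and the negative of this to the other endpoint. For the monomial containing $\zeta$, the other endpoint is a dummy player whose strategy is irrelevant. All remaining players are isolated. This is a zero-sum polymatrix game of maximum degree at most three that satisfies (1).

The $y$-players maximize $\mathcal L$ and the $x$-players minimize it. In an $\varepsilon$-Nash equilibrium, none of them can improve $\mathcal L$ by more than $24\varepsilon=\beta/10$. Thus a player whose coefficient in $\mathcal L$ exceeds $\beta$ in absolute value is at distance less than $0.1$ from her preferred endpoint of $[-1,1]$. The coefficient of $y_v$ is $x_v-x_{\bar v}/\sqrt2$. The coefficient of $x_v$ is $y_v-\sum_wy_w/\sqrt2$, where $w$ ranges over the children of $v$.

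Set $Y_{-1}=0$ and $Y_k=\beta+\sqrt2\,Y_{k-1}$. We show by induction that $|y_v|\le Y_k$ for nodes of height $k$. If $y_v>Y_k$, then the coefficient of $x_v$ exceeds $\beta$, so $x_v<-0.9$. The coefficient of $y_v$ is then less than $-0.9+1/\sqrt2<-\beta$. This forces $y_v<-0.9$, a contradiction. The case $y_v<-Y_k$ is symmetric.

Since $Y_H\le4\beta\,2^{H/2}\le1/2$, no $y$-player is near an endpoint. Hence $|x_v-x_{\bar v}/\sqrt2|\le\beta$ for all $v$. For a node of depth $\ell\le H$, it follows that

$$
\big|x_v-\zeta\,2^{-(\ell+1)/2}\big|\le\frac{\beta}{1-1/\sqrt2}<4\beta<2^{-(H+1)/2}.
$$

Every $x_v$ therefore has the sign of $\zeta$.

The adversary repeatedly reverses $\zeta$ by deleting the edge to the dummy player and inserting its opposite. All intermediate games are zero-sum. Every two updates force all $2^{H+1}-1$ of the $x$-players to change their strategies. ∎

### C.2 Proof of Theorem 5.2

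**(a)** In every interaction, subtract $\frac\varepsilon4\|\pi_i-\pi_i^{\rm init}\|^2$ from the payoff of each member $i$, and divide the result by $1+R$. The new gradients are

$$
\widetilde V_{f,i}(\pi)=\frac{V_{f,i}(\pi)-\frac\varepsilon2(\pi_i-\pi_i^{\rm init})}{1+R}.
$$

They satisfy (1), and the new games satisfy (2). Run Algorithm 2 on these games with accuracy $\varepsilon/(2(1+R))$. In the original games, every residual is then at most $\varepsilon/2+\varepsilon/2$.

**(b)** Put $\gamma=16\varepsilon\le1$. The players are $0,\dots,N-1$, with strategies in $[-1/2,1/2]$. For $j\ge2$, the edge $\{j-1,j\}$ pays

$$
-\tfrac18\big(\pi_j-(1+\gamma)\pi_{j-1}\big)^2
$$

to player $j$ and nothing to player $j-1$. The edge $\{0,1\}$ has the same form, with $\pi_0$ replaced by a constant $\zeta/2$, where $\zeta\in\{-1,1\}$. Condition (1) holds. For $z=\pi-\pi'$,

$$
\langle V(\pi)-V(\pi'),z\rangle_d=\frac14\Big((1+\gamma)\sum_{j\ge2}z_{j-1}z_j-\sum_{j\ge1}z_j^2\Big)\le\gamma\|z\|_d^2 .
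$$

The adversary reverses $\zeta$ by first inserting the opposite version of the edge $\{0,1\}$ and then deleting the old one. In the intermediate game, the expression above gains the additional term $-z_1^2/4$. All games in the sequence are therefore $\gamma$-hypomonotone.

Consider an $\varepsilon$-equilibrium when only the edge with $\zeta=1$ is present. Suppose that $j=1$, or that $j\ge2$ and $\pi_{j-1}=1/2$. If $\pi_j<1/2$, then $d_j\le2$ gives

$$
V_j(\pi)\ge\tfrac18\big((1+\gamma)/2-\pi_j\big)>\gamma/16=\varepsilon .
$$

The normal cone at $\pi_j$ is contained in $(-\infty,0]$, so $r_j(\pi)>\varepsilon$, a contradiction. By induction, $\pi_j=1/2$ for all $j\ge1$. Symmetrically, $\zeta=-1$ forces $\pi_j=-1/2$ for all $j\ge1$. Every two updates thus change $N-1$ strategies. ∎
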